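\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the representation theorem for tracial gauge norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Hadwin, Nordgren and Shen proved that, on a finite von Neumann algebra
with the weak Dixmier property, every normalized tracial gauge norm is a
supremum of positive combinations of Ky Fan norms. We give a short proof of
this theorem in its full generality. The weak Dixmier property is applied to
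a single projection. The rest of the argument uses Riemann sums and the
Hahn--Banach theorem in finite dimensions. It needs no weak closedness of the
unit ball, no Fatou property, no theory of dual norms and no rearrangement
inequality.
\end{abstract}

\noindent{\bf Keywords:} tracial gauge norms, Ky Fan norms, $s$-numbers, weak
Dixmier property.

\bigskip
\centerline{\large\bf Contents}
\medskip
\noindent 1.\ Introduction\\
2.\ Preliminaries\\
3.\ Tracial gauge norms as norms on functions\\
4.\ Supporting weights\\
5.\ Proof of Theorem {\bf A}\\
References

\section{Introduction}

By a theorem of von Neumann~\cite{vN}, a unitarily invariant norm on
$M_n(\cc)$ is a symmetric gauge function of the singular values.
Ky Fan~\cite{Fan} showed that an inequality between two matrices holds in all
such norms once it holds for the partial sums of their singular values. Fang,
Hadwin, Nordgren and Shen~\cite{FHNS} extended both results to a large class
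of finite von Neumann algebras by means of one representation theorem. For
later work see~\cite{FH} on semi-finite factors, \cite[Section 6]{BH} on
fully symmetric norms and~\cite{CHSZ} on dominated convergence. The purpose
of this paper is to prove the representation theorem by elementary means. We
first recall the terms in which it is stated.

Throughout, $\M$ is a von Neumann algebra and $\tau$ is a faithful normal
tracial state on $\M$. No separability is assumed. Positive operators
$S,T\in\M$ are \emph{equi-measurable} if $\tau(S^k)=\tau(T^k)$ for
$k=0,1,2,\dots$. The pair $(\M,\tau)$ has the \emph{weak Dixmier property}
if, for each positive $T\in\M$, the scalar $\tau(T)1$ is an operator norm
limit of convex combinations of positive operators equi-measurable with $T$.
A norm $\tn{\cdot}$ on $\M$ is a \emph{tracial gauge norm} if
$\tn{T}=\tn{\,|T|\,}$ for all $T$ and equi-measurable positive operators have
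equal norms. It is \emph{normalized} if $\tn{1}=1$.

Write $\mu_s(T)$ for the $s$-numbers of $T$ (see section 2.1). The
\emph{Ky Fan norms} are $\tn{T}_{(t)}=\frac1t\int_0^t\mu_s(T)\,ds$,
$0<t\le1$. Let $\D_n$ be the algebra of complex functions on $[0,1)$ that are
constant on each \emph{cell} $[\frac{j-1}{n},\frac jn)$, $1\le j\le n$, and put
\[
\F=\Big\{f\in\bigcup_{n\ge1}\D_n:\ f\ge0,\ f\text{ is nonincreasing},\
\int_0^1f\le1\Big\}.
\]
For $f\in\F$ set $\tn{T}_f=\int_0^1f(s)\mu_s(T)\,ds$. If $f\in\D_n$ has the
successive values $c_1,\dots,c_n$ and $c_{n+1}=0$, summation by parts gives
\begin{equation}\label{E:KyFan}
\tn{T}_f=\sum_{j=1}^n\frac{j(c_j-c_{j+1})}{n}\,\tn{T}_{(j/n)}.
\end{equation}
The following is the main theorem of~\cite{FHNS}. We prove it in section 5.

\bigskip
\noindent{\bf Theorem A.} \emph{Suppose that $(\M,\tau)$ has the weak Dixmier
property and that $\tn{\cdot}$ is a normalized tracial gauge norm on $\M$.
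Then there is a set $\F'\subseteq\F$, containing the constant function $1$,
such that}
\[
\tn{T}=\sup\{\tn{T}_f:\ f\in\F'\}\qquad\text{\emph{for all }}T\in\M.
\]

The coefficients in~(\ref{E:KyFan}) are nonnegative. So, as in~\cite{FHNS},
Ky Fan's dominance theorem follows at once.

\bigskip
\noindent{\bf Corollary 1.} \emph{Suppose that $(\M,\tau)$ has the weak
Dixmier property. If $\tn{S}_{(t)}\le\tn{T}_{(t)}$ for $0<t\le1$, then
$\tn{S}\le\tn{T}$ for every tracial gauge norm on $\M$.}
\bigskip

The proof of Theorem~{\bf A} in~\cite{FHNS} has several stages. The algebras
with the weak Dixmier property are classified through the type decomposition.
The Russo--Dye theorem and an averaging theorem of Dixmier type are then used
to show that the unit ball of $\tn{\cdot}$ is closed in the weak operator
topology. This yields the contractivity of conditional expectations onto
separable abelian subalgebras, and then the equality of $\tn{\cdot}$ with its
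second dual norm. A rearrangement inequality and a monotone convergence
theorem finish the proof.

The commutative case has close relatives. One is the Luxemburg representation
of rearrangement-invariant norms~\cite[Chapter 2, Section 4]{BS}, where the
Fatou property is an axiom. Another is Kusuoka's representation of
law-invariant risk measures~\cite{Ku1}. Jouini, Schachermayer and
Touzi~\cite{JST} showed that the Fatou property is automatic in that setting;
see also Svindland~\cite{Sv}, and Kusuoka's simplified proof~\cite{Ku2}. Once
the algebras have been classified, the diffuse case of Theorem~{\bf A} can be
reached by the standard route of that theory. One shows that conditional
expectations are contractive, deduces that the unit ball is weak-$*$ closed,
applies the bipolar theorem, and maximizes over rearrangements by the
Hardy--Littlewood theorem.

Of these four steps we keep only the first, and only for Riemann integrable
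functions and partitions into intervals. In that case it amounts to the
definition of the Riemann integral. We take the partition from the level sets
of $s\mapsto\mu_s(T)$, so that $T$ is approximated in the operator norm. A
supporting functional on the resulting finite-dimensional space is
automatically a nonincreasing weight. The steps of equal length required by
$\F$ are obtained at the very end, by rounding this weight down. In this
order, the argument needs no semicontinuity theorem. On the operator algebra
side, the classification is replaced by a test on one projection
(Lemma~\ref{L:dixmier}).

Several ingredients are borrowed. The conclusion of Lemma~\ref{L:dixmier} is
contained in~\cite[Section 3.5]{FHNS}, with a different proof. Approximating
a conditional expectation by averages of rearrangements is an idea used
in~\cite{JST,Sv,FHNS}. Finite-dimensional duality for symmetric gauge
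functions goes back to~\cite{vN} and also appears in~\cite{FHNS}; as we
recall it, \cite{Ku2} too starts from finite probability spaces, with atoms
of equal mass. The exchange of two values in Lemma~\ref{L:weight} is the
classical device of~\cite[10.2]{HLP}. Our contribution is the proof of
Lemma~\ref{L:dixmier} and the arrangement described above. Beyond textbook
facts, the only result we quote is formula~(\ref{E:FK}).

\section{Preliminaries}

Integrals without limits are over $[0,1)$ with Lebesgue measure $m$. An
\emph{interval} is a set of the form $[x,y)$, and a \emph{step function} is a
finite linear combination of characteristic functions of intervals.

\subsection{$s$-numbers}

For $T\in\M$ and $0\le s<1$, $\mu_s(T)$ is the infimum of $\|TE\|$ over the
projections $E\in\M$ with $\tau(1-E)\le s$. By~\cite[Proposition 2.2]{FK},
\begin{equation}\label{E:FK}
\mu_s(T)=\inf\{\lambda\ge0:\ \tau(\chi_{(\lambda,\infty)}(|T|))\le s\}.
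\end{equation}
Thus the function $\mu(T):s\mapsto\mu_s(T)$ is bounded, nonnegative and
nonincreasing, and
\begin{equation}\label{E:level}
\{\mu(T)>\lambda\}=\big[\,0,\ \tau(\chi_{(\lambda,\infty)}(|T|))\,\big),
\qquad\lambda\ge0.
\end{equation}
In particular, $\int\mu(T)^k=\tau(|T|^k)$ for $k=0,1,2,\dots$.

\subsection{Diffuse algebras}

The next fact is standard.

\begin{Lemma}\label{L:diffuse}
If $\M$ has no minimal projection, there is a unital $*$-homomorphism
$\theta:L^\infty[0,1)\to\M$ with $\tau(\theta(h))=\int h$ for all $h$.
\end{Lemma}
\begin{proof}
Let $\B$ be a maximal abelian $*$-subalgebra of $\M$. If a projection $E$
were minimal in $\B$, then $E\M E$ would commute with $\B$. Hence
$E\M E=E\B=\cc E$, and $E$ would be minimal in $\M$. So $(\B,\tau)$ is the
$L^\infty$ algebra of an atomless probability space. Such a space carries a
random variable $U$ uniformly distributed on $[0,1)$. Put $\theta(h)=h(U)$.
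\end{proof}

\section{Tracial gauge norms as norms on functions}

From now on, $(\M,\tau)$ and $\tn{\cdot}$ satisfy the hypotheses of
Theorem~{\bf A}.

\subsection{Weak Dixmier property}

\begin{Lemma}\label{L:dixmier}
If $\M$ has a minimal projection, there is an $n$ such that every nonzero
projection in $\M$ is a finite orthogonal sum of projections of trace $1/n$.
\end{Lemma}
\begin{proof}
Let $E$ be any minimal projection, and let $Q$ be a projection with
$\tau(Q)<\tau(E)$. A positive operator $S$ equi-measurable with $Q$ satisfies
$\tau((S^2-S)^2)=0$, so it is a projection of trace $\tau(Q)$. We claim that
$SE=0$. Otherwise the partial isometry $V$ in the polar decomposition of $SE$
would have $V^*V=E$, by minimality, and $VV^*\le S$. This would give
$\tau(E)\le\tau(Q)$.

The equation $SE=0$ passes to convex combinations and norm limits. By the
weak Dixmier property, $\tau(Q)E=0$, that is, $Q=0$.

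So every nonzero projection has trace at least $\tau(E)$. It follows that all
minimal projections have the same trace. It also follows that repeated
splitting of a nonzero projection must stop, which writes it as a finite
orthogonal sum of minimal ones. Applying this to $1$ gives $\tau(E)=1/n$.
\end{proof}

\begin{Corollary}\label{C:model}
For $\A=L^\infty[0,1)$ or for $\A=\D_n$ with some $n$, the following holds.
There is a unital $*$-homomorphism $\theta:\A\to\M$ with
$\tau(\theta(h))=\int h$ for all $h\in\A$, and $\mu(T)\in\A$ for all
$T\in\M$.
\end{Corollary}
\begin{proof}
If $\M$ has no minimal projection, use Lemma~\ref{L:diffuse}. Otherwise take
$n$ from Lemma~\ref{L:dixmier} and write $1=E_1+\dots+E_n$ with projections
of trace $1/n$. Let $\theta$ send the characteristic function of the $j$-th
cell to $E_j$. The trace of every projection is a multiple of $1/n$, so
$\mu(T)\in\D_n$ by~(\ref{E:level}).
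\end{proof}

\subsection{The associated norm on functions}

Fix $\A$ and $\theta$ as in Corollary~\ref{C:model}, and define a norm on
$\A$ by $N(h)=\tn{\theta(h)}$. Then $N(1)=1$.

\begin{Lemma}\label{L:N}
The norm $N$ has the following properties:
\begin{enumerate}
\item[\rm(1)] $\tn{T}=N(\mu(T))$ for all $T\in\M$;
\item[\rm(2)] $N(h)=N(h')$ if $|h|$ and $|h'|$ have the same distribution;
\item[\rm(3)] $N(h)\le\|h\|_\infty$ for all real $h\in\A$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), the operators $|T|$ and $\theta(\mu(T))$ are equi-measurable. For
(2), so are $|\theta(h)|=\theta(|h|)$ and $|\theta(h')|=\theta(|h'|)$. For
(3), a real $h$ with $\|h\|_\infty\le1$ is the average of the two functions
$h\pm i\sqrt{1-h^2}$. These have modulus $1$, and hence norm $1$ by (2).
\end{proof}

\section{Supporting weights}

Let $\R$ be the set of real Riemann integrable functions that belong to $\A$.
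It contains the real step functions in $\A$. It also contains every $\mu(X)$,
$X\in\M$, since these functions are bounded and monotone.

In this section $I_1,\dots,I_r$ are nonempty intervals, listed from left to
right, that partition $[0,1)$ and satisfy $\chi_{I_i}\in\A$. For $h\in\R$,
let $Ph$ be the step function whose value on $I_i$ is the mean of $h$ over
$I_i$.

\begin{Lemma}\label{L:average}
$N(Ph)\le N(h)$ for all $h\in\R$.
\end{Lemma}
\begin{proof}
Suppose first that $\A=L^\infty[0,1)$, and let $k\ge1$. Regard each $I_i$ as
a circle, and let $\rho:[0,1)\to[0,1)$ rotate each $I_i$ by $m(I_i)/k$. Put
\[
h_k=\frac1k\sum_{j=0}^{k-1}h\circ\rho^j.
\]
Since $\rho$ preserves $m$, Lemma~\ref{L:N}(2) gives $N(h_k)\le N(h)$. For
$s\in I_i$, the points $\rho^j(s)$, $0\le j<k$, lie one in each of the $k$
equal subintervals of $I_i$. So $m(I_i)h_k(s)$ is a Riemann sum for
$\int_{I_i}h$ with mesh at most $1/k$. Therefore $h_k\to Ph$ uniformly, and
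$N(Ph)\le N(h)$ by Lemma~\ref{L:N}(3).

If $\A=\D_n$, let $\rho$ rotate each $I_i$ by $1/n$ instead, and take $k=n!$.
Then $\rho$ permutes the cells of each $I_i$ cyclically, so
$h\circ\rho^j\in\D_n$ and $h_k=Ph$. Again $N(h_k)\le N(h)$.
\end{proof}

\begin{Lemma}\label{L:weight}
Let $g=\sum_ia_i\chi_{I_i}$ with $a_1>\dots>a_r>0$. Then there is a function
$w=\sum_ib_i\chi_{I_i}$ with $b_1\ge\dots\ge b_r\ge0$ such that
\begin{equation}\label{E:support}
\int wg=N(g)\qquad\text{and}\qquad\int wh\le N(h)\quad\text{for all }h\in\R.
\end{equation}
\end{Lemma}
\begin{proof}
Let $\mathcal V$ be the real span of $\chi_{I_1},\dots,\chi_{I_r}$. Every
linear functional on $\mathcal V$ has the form $v\mapsto\int wv$ with
$w\in\mathcal V$. So the Hahn--Banach theorem gives $w=\sum_ib_i\chi_{I_i}$
in $\mathcal V$ with $\int wg=N(g)$ and $\int wv\le N(v)$ for all
$v\in\mathcal V$. For $h\in\R$, Lemma~\ref{L:average} gives
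\[
\int wh=\int w\,Ph\le N(Ph)\le N(h).
\]
This proves~(\ref{E:support}). In particular, $\int w(g-h)\ge0$ whenever
$h\in\R$ and $N(h)=N(g)$. By Lemma~\ref{L:N}(2), this applies to the
following two choices of $h$.

First, let $h$ be $g$ with its sign reversed on $I_r$. We get
$2a_rb_r\,m(I_r)\ge0$, so $b_r\ge0$.

Second, let $i<r$ and $\delta=\min\{m(I_i),m(I_{i+1})\}$, and let $x$ be the
common endpoint of $I_i$ and $I_{i+1}$. Let $h$ be $g$ with its values on
$[x-\delta,x)$ and $[x,x+\delta)$ exchanged. If $\A=\D_n$, then $x$ and
$\delta$ are multiples of $1/n$, so $h\in\R$ in either case. We get
\[
\delta\,(a_i-a_{i+1})(b_i-b_{i+1})\ge0,
\]
so $b_i\ge b_{i+1}$.
\end{proof}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem~{\bf A}]
Define
\[
\F'=\{f\in\F:\ \tn{X}_f\le\tn{X}\ \text{for all }X\in\M\}.
\]
Lemma~\ref{L:average} with $r=1$ gives $\int\mu(X)\le N(\mu(X))=\tn{X}$, so
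$1\in\F'$. Fix $T\in\M$. By definition, $\sup_{f\in\F'}\tn{T}_f\le\tn{T}$.

For the reverse inequality, let $\epsilon>0$. Let $g(s)$ be the least of the
numbers $\epsilon,2\epsilon,3\epsilon,\dots$ that is at least $\mu_s(T)$.
Then $g\in\A$ and $0\le g-\mu(T)\le\epsilon$. By~(\ref{E:level}), $g$ is a
strictly positive nonincreasing step function. Take its level sets as
$I_1,\dots,I_r$, and let $w$ be given by Lemma~\ref{L:weight}. The choices
$h=1$ and $h=\mu(X)$ in~(\ref{E:support}) give
\begin{equation}\label{E:upper}
\int w\le1\qquad\text{and}\qquad\int w\,\mu(X)\le\tn{X}\quad
\text{for all }X\in\M.
\end{equation}
Using $w\ge0$, $\int w\le1$ and Lemma~\ref{L:N}(1) and (3), we also have
\begin{equation}\label{E:lower}
\int w\,\mu(T)\ge\int wg-\epsilon=N(g)-\epsilon\ge\tn{T}-2\epsilon.
\end{equation}

For $k\ge1$, let $f_k\in\D_k$ take on each cell the minimum of $w$ on that
cell. Then $f_k$ is nonincreasing and $0\le f_k\le w$. Since $\mu(X)\ge0$,
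(\ref{E:upper}) shows that $f_k\in\F'$. Moreover, $f_k=w$ outside at most
$r-1$ cells of length $1/k$, so $\tn{T}_{f_k}\to\int w\,\mu(T)$ as
$k\to\infty$. By~(\ref{E:lower}),
\[
\sup_{f\in\F'}\tn{T}_f\ge\tn{T}-2\epsilon.
\]
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{Remark}
It matters that the weight, and not the operator, is fitted to the equal
partitions. If $T$ is a projection of irrational trace $t$, then
$\mu(T)=\chi_{[0,t)}$ has uniform distance at least $1/2$ from every $\D_k$.
A proof that first treats operators with $\mu(T)\in\D_k$ therefore needs a
further semicontinuity argument to reach $T$. In~\cite{FHNS} this is supplied
by the weak operator closedness of the unit ball. The weight $w$ is only
integrated against bounded nonnegative functions, so it is enough to
approximate $w$ from below in $L^1$.
\end{Remark}

\end{document}
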